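\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Bounties and Retainers:\\ Pricing Discovery for Any Distribution of Expertise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer pays an expert with a private prior to search for hard evidence about a binary state. With uniform priors and quadratic cost, optimal pay is known to ignore the expert's report. We allow any distribution of priors. If $c''\ge c'$, one certificate optimally carries a single bounty, while the other may need a menu with payments for silence. For the cost $kq^r/r$, $r>1$, there is a sharp threshold. If $rk\ge1/2$, a bounty for one certificate is optimal for every distribution. If $rk<1/2$, there is a symmetric distribution for which no finite menu is optimal. We also solve the case of cheap search, and show that under $c''\ge c'$ the worst-case share of optimal profit earned by report-independent pay is exactly one half.
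\end{abstract}

\section{Introduction}

A firm that hires an expert to check a claim receives her opinion at once and may receive proof later. The simplest way to pay her is to post a bounty for each kind of proof. The firm could instead let her choose among terms that trade a guaranteed retainer against a smaller reward for success. When is such a menu worth offering?

\citet{Zou} introduces a model for this question. The expert privately holds a prior over two states, chooses a state to investigate, and exerts hidden effort to find a certificate of it. Theorem~1 of that paper assumes a uniformly distributed prior and quadratic cost. It shows that posted bounties are optimal, with equal rewards for both certificates when search is cheap and a reward for just one otherwise. The paper suggests that neither assumption is essential to these conclusions. We remove both assumptions and find which conclusions survive.

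First, part of the structure is general. For every distribution and every cost with $c''\ge c'$, an optimal contract pays a single bounty for one certificate. The other certificate may carry a ladder of options with rising bonuses and falling retainers (Theorem~\ref{t:structure}). This statement is false for arbitrary convex costs (Proposition~\ref{p:convex}).

Second, for the cost $kq^r/r$ we find exactly when posted bounties are optimal regardless of the distribution (Theorem~\ref{t:threshold}). If $rk\ge1/2$, one bounty always suffices. If $rk<1/2$, infinitely many options may be needed, even for a symmetric distribution. The threshold for quadratic cost is $k=1/4$. Under Poisson search, one bounty suffices at every cost level.

Third, when search is cheap and priors have a continuous positive density, two options suffice, and an explicit inequality decides whether one of them includes a retainer (Theorem~\ref{t:cheap}). Smooth symmetric densities lead to equal bounties. The $\mathrm{Beta}(1,10)$ density requires a retainer.

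Finally, when $c''\ge c'$, one bounty earns at least half of the optimal profit. No better guarantee holds even if the buyer may use any report-independent contract (Theorem~\ref{t:half}).

\paragraph{Related literature.}
The closest work is \citet{Zou}. We take from it the model, the direct formulation, the sorting of types, and the idea that the two parties rank bonuses in opposite orders. Its proof minimizes a lower bound that ignores retainers, and then shows, for the uniform distribution, that the bound is attained. In general it is not attained, so we work with the exact constraints.

A second strand studies pooling under adverse selection and moral hazard. Opposed rankings as a source of pooling go back to \citet{GL}; see also \citet{CM}. \citet{GM} prove that a single contract is optimal under multiplicative separability. We borrow their observation that moving types to a higher-powered option can raise surplus while lowering rent. Here more effort can lower surplus, and moving a type can change her target, so further arguments are needed.

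A third strand measures the gap between menus and single contracts in general contracting problems \citep{GSW,GSWZ}. Theorem~\ref{t:half} gives the exact gap for evidence procurement.

\paragraph{Organization.}
Section~\ref{s:model} sets out the model and Section~\ref{s:bench} the benchmark with an observable prior. Section~\ref{s:opt} states the results, and Section~\ref{s:con} concludes. Proofs are in the appendices.

\section{Model}\label{s:model}

A principal (he) chooses an action in $\{0,1\}$ and loses $1$ if it differs from a binary state. He contracts with an agent (she). Both are risk neutral.

\paragraph{Expertise.}
The agent's type $\mu\in(0,1)$ is the probability of state $1$. It is private and has an arbitrary distribution $F$, possibly with atoms. We call $F$ symmetric if $\mu$ and $1-\mu$ have the same law.

\paragraph{Discovery.}
The agent privately chooses a target state and an effort $q\in[0,1]$. If the target is the true state, she obtains a certificate of it with probability $q$. She can hide a certificate but not forge one. The cost $c$ is continuous, increasing, strictly convex and $C^1$ on $[0,1)$, with $c(0)=0$; we allow $c(1)=\infty$. Put
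\[
V(x)=\max_{q\in[0,1]}\{xq-c(q)\},
\]
and let $q(x)=V'(x)$ be the maximizer, which is continuous and nondecreasing. We use three classes of costs.
\begin{itemize}
\item \emph{Regular:} $e^{-q}c'(q)$ is nondecreasing. For smooth $c$ this says $c''\ge c'$.
\item \emph{Poisson:} $(1-q)c'(q)$ is nondecreasing. Equivalently, $q=1-e^{-t}$ and cost is convex in search time $t$. These costs are regular.
\item \emph{Isoelastic:} $c(q)=kq^r/r$ with $k>0$ and $r>1$. Then $q(x)=\min\{(x/k)^\gamma,1\}$, where $\gamma=1/(r-1)$. These costs are regular when $r\ge2$.
\end{itemize}

\paragraph{Contracts and payoffs.}
The principal commits to deterministic, nonnegative payments that depend on the agent's report and disclosure. The agent maximizes pay minus cost and breaks ties in his favor. He then chooses his action optimally.

Let $p$ be the probability of the target and $\ell(p)=\min\{p,1-p\}$. Effort $q$ reduces expected decision loss by
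\[
g(p,q)=\ell(p)-\min\{p(1-q),1-p\}=\bigl[pq-(2p-1)^+\bigr]^+.
\]
This gain is convex in $q$ and at most $\ell(p)q$, with equality when $p\le1/2$. A bonus $W$ for the targeted certificate induces $q=q(pW)$. The resulting surplus, and the principal's profit if he pays nothing else, are
\[
\sigma(p,W)=g(p,q)-c(q),\qquad \pi(p,W)=\sigma(p,W)-V(pW)=g(p,q)-pWq.
\]

\paragraph{Direct formulation.}
Truthful reporting and full disclosure are without loss \citep[Lemma~1]{Zou}; the proof uses neither $F$ nor the form of $c$. Each type thus takes an \emph{option} $(s,b)$. The \emph{retainer} $s\ge0$ is paid in every event, including silence. The bonus $|b|$ is added for a state-$1$ certificate if $b\ge0$ and for a state-$0$ certificate if $b<0$. With $p=\mu$ in the first case and $p=1-\mu$ in the second, write $v(\mu,b)=V(p|b|)$. Incentive compatibility requires the rent $U$ to satisfy
\begin{equation}
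U(\mu)=s(\mu)+v(\mu,b(\mu))\ge s(\mu')+v(\mu,b(\mu'))\quad\text{for all }\mu,\mu'.\tag{IC}\label{IC}
\end{equation}
A \emph{bounty} is an option with $s=0$. A \emph{posted contract} offers one bounty $W_j\ge0$ for each state $j$. Every report-independent contract is a posted contract plus a constant. A \emph{single bounty} is a posted contract with $W_0W_1=0$. A menu is \emph{finite} if $b$ takes finitely many values.

\paragraph{The principal's problem.}
Relative to acting on the prior alone, the principal earns $R(\mu)=\sigma(p,|b(\mu)|)-U(\mu)$ from type $\mu$. He maximizes the profit $\int R\,dF$.

\begin{lemma}\label{l:direct}
Without loss, contracts are exactly the pairs $(U,b)$ with $b$ nondecreasing and
\begin{equation}\label{e:env}
U(\mu')-U(\mu)=\int_\mu^{\mu'}v_\mu(t,b(t))\,dt,\qquad U(\mu)\ge v(\mu,b(\mu)).
\end{equation}
Truncating $b$ to $[-1,1]$ weakly raises surplus and lowers rent at every type. An optimal contract exists.
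\end{lemma}

\section{Benchmark Analysis: Observable Expertise}\label{s:bench}

If the principal sees $\mu$, he targets the less likely state and pays no retainer \citep[Section~3]{Zou}. With isoelastic cost he then maximizes $\ell(\mu)q-kq^r$, so he induces full effort exactly when $\ell(\mu)\ge rk$. Thus $rk<1/2$ says that an interval of types would search exhaustively.

We record a quantitative version. An option with retainer $s$ and $x=p|b|$ pays $s+kq^r+(x-k)^+$ in expectation. Since $1-q^r\le r(1-q)$,
\begin{equation}\label{e:sb}
R(\mu)\le \ell(\mu)-k-(\ell(\mu)-rk)(1-q)-(x-k)^+-s .
\end{equation}

\section{Optimal Contracts for Arbitrary Expertise}\label{s:opt}

Among types with a common target, \eqref{IC} makes the bonus rise with the probability of that target. Under a regular cost, this variation does not help any type produce surplus.

\begin{lemma}[Pooling, type by type]\label{l:pool}
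Let $c$ be regular, let $J\subset(0,1)$ be nonempty, and let $W:J\to[0,1]$ be nondecreasing. There is $\beta\in[\inf W,\sup W]$ such that $\sigma(p,\beta)\ge\sigma(p,W(p))$ for every $p\in J$.
\end{lemma}

Pooling both groups may move the cutoff between them. This is harmless when types switch to their less likely state. Otherwise we hold the cutoff in place by pooling one group only in part.

\begin{theorem}[Structure of optimal contracts]\label{t:structure}
Let $c$ be regular. Every contract can be replaced by one that has weakly higher surplus and weakly lower rent at every type and, up to relabeling the states, is of one of two forms.
\begin{enumerate}[label=(\roman*)]
\item A posted contract.
\item A bounty and a ladder. For some $m\in(0,1/2)$, all types below $m$ take the same state-$0$ bounty. Types above $m$ take state-$1$ options with nondecreasing bonuses and nonincreasing retainers.
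\end{enumerate}
In particular, for every $F$ some optimal contract has one of these forms.
\end{theorem}

Retainers therefore have one use. They keep types just above $m$ away from the bounty for their more likely state, without the large bonus that would give high rents to the types above them. Some restriction on costs is needed for this conclusion.

\begin{proposition}\label{p:convex}
For some convex, piecewise linear cost and some symmetric $F$, no contract of either form is optimal.
\end{proposition}

\paragraph{One bounty or infinitely many options.}
The next result says when the ladder can be ruled out without knowing $F$.

\begin{theorem}[A sharp threshold]\label{t:threshold}
If $c$ is Poisson, a single bounty is optimal for every $F$. If $c(q)=kq^r/r$ with any $r>1$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $rk\ge1/2$;
\item for every $F$, a single bounty is optimal;
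\item for every $F$, a report-independent contract is optimal;
\item for every symmetric $F$, a finite menu is optimal.
\end{enumerate}
\end{theorem}

Under Poisson cost or (a), the principal would like low types to search state $1$ and high types to search state $0$, whatever the two bonuses are. Incentives force the opposite order, so he uses one target. When $rk<1/2$, exhaustive search makes both targets useful, and the cutoff between them can be worth paying for.

\paragraph{Cheap acquisition.}
Let $F$ have a continuous density $f>0$ on $(0,1)$. The cheapest posted contract that induces full effort from everyone, with cutoff $t$, costs $k\Phi(t)$, where
\[
\Phi(t)=\E\max\Bigl\{\frac\mu t,\frac{1-\mu}{1-t}\Bigr\}.
\]
This function is strictly convex and tends to infinity at $0$ and $1$. Let $m$ be its minimizer, label the states so that $m\le1/2$, and put
\[
\kappa=(1-m)(1-2m)\,\E[\mu-m\mid\mu>m]-m^2 .
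\]

\begin{theorem}[Cheap acquisition]\label{t:cheap}
Fix such an $F$ and $r>1$, and let $c(q)=kq^r/r$. For all small $k$, every optimal contract gives almost every type one of two options: a state-$0$ bounty $W_0$, or a state-$1$ bonus $W_1$ with a retainer $s$. As $k\to0$,
\[
\frac{W_0}k\to\frac1{1-m},\qquad \frac{W_1}k\to\frac1m,\qquad
\frac s{k^2}\to\frac{(r-1)(1-F(m))\,\kappa^+}{f(m)\,m^3(1-m)^2}.
\]
Moreover, for all small $k$:
\begin{enumerate}[label=(\roman*)]
\item if $\kappa>0$, no report-independent contract is optimal;
\item if $\kappa<0$, then $s=0$;
\item if $f$ is symmetric and $C^2$, then $s=0$ and $W_0=W_1$.
\end{enumerate}
\end{theorem}

Part (iii) and Theorem~\ref{t:threshold} extend both ends of Zou's comparative statics to all positive symmetric $C^2$ densities and all $r>1$. Part (i) shows that report independence fails for ordinary distributions. Take the log-concave density $f(\mu)=10(1-\mu)^9$. Then $\Phi'(t)$ has the sign of
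\[
10t^2\bigl(1-(1-t)^{11}\bigr)-(1-t)^{12}(1+10t).
\]
At $t=0.18$ the first term exceeds $0.28$ and the second is below $0.26$, so $m<0.18$. Hence $11\kappa=(1-m)^2(1-2m)-11m^2>0.43-0.36>0$.

\paragraph{The cost of simplicity.}
Our last result bounds what is lost by ignoring the report when setting pay.

\begin{theorem}[A tight guarantee]\label{t:half}
If $c$ is regular, then for every $F$ some single bounty earns at least half of the optimal profit. For every $\rho>1/2$ there are a quadratic cost and a four-point $F$ for which every report-independent contract earns less than $\rho$ times the optimal profit.
\end{theorem}

\section{Conclusion}\label{s:con}

Rewarding only one certificate is robust advice: it is optimal for every distribution under Poisson search, and under isoelastic cost exactly when $rk\ge1/2$. Report independence is not robust below this threshold, where paying for silence can nearly double profit.

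Some questions remain. We give no closed form for the ladder at intermediate costs, and we do not characterize the distributions for which Zou's two regimes cover every $k$. We do not know whether Theorem~\ref{t:structure} describes an optimum when $1<r<2$ and $rk<1/2$. Randomized menus are outside our analysis.

\appendix

\section{Proof of Lemma \ref{l:direct}}\label{a:direct}

\paragraph{Monotonicity.}
We follow \citet[Lemma~2]{Zou}. Set $b(\mu)=0$ for types who exert no effort, which preserves \eqref{IC}. The slope $v_\mu(\mu,b)=b\,q(p|b|)$ is nondecreasing in $b$. Suppose $\mu<\mu'$ and $b(\mu)>b(\mu')$. Adding the two incentive constraints gives
\[
\int_\mu^{\mu'}\bigl[v_\mu(t,b(\mu'))-v_\mu(t,b(\mu))\bigr]dt\ge0 .
\]
If $b(\mu)>0$, every $t\ge\mu$ exerts positive effort under $b(\mu)$, so the integrand is negative. Otherwise $b(\mu')<0$ and the symmetric argument applies. Hence $b$ is nondecreasing.

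By \eqref{IC}, $U$ is convex with subgradient $v_\mu(\mu,b(\mu))$ at $\mu$, which gives \eqref{e:env}. Conversely, \eqref{e:env} and monotonicity imply that $U-v(\cdot,b(\mu'))$ is minimized at $\mu'$, where it is nonnegative. This is \eqref{IC} with $s\ge0$.

Call a signed bonus $\beta$ \emph{available} if it lies between $0$ and a value, or a limit of values, of $b$. Since retainers are nonnegative,
\begin{equation}\label{e:free}
U(\mu)\ge v(\mu,\beta)\quad\text{for all $\mu$ and all available $\beta$.}
\end{equation}

\paragraph{Truncation.}
Choose a cutoff $m\in[0,1]$ with $b\le0$ below it and $b\ge0$ above it. If $m$ is an endpoint, define $U(m)$ as a limit. For $\beta\ge0$, replace $b$ by $\min\{b,\beta\}$, keep $U(m)$, and define rents by the integral in \eqref{e:env}. Rents weakly fall, and they are unchanged up to the point $\tau$ where truncation starts. Above $\tau$ the retainer is $U(\tau)-v(\tau,\beta)\ge0$, by \eqref{e:free}. So the result is a contract. The state-$0$ side is symmetric.

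Truncation at $1$ weakly raises surplus. Indeed, $g(p,\cdot)$ is $p$-Lipschitz, while $c(q)-c(q(p))\ge p(q-q(p))$ for $q\ge q(p)$.

\paragraph{Compactness.}
If $|b|\le1$, then $U$ is $1$-Lipschitz. If profit is also nonnegative under some distribution, then $U\le3/2$. By the theorems of Helly and Arzel\`a--Ascoli, any sequence of such contracts has a subsequence converging pointwise to a contract. Along it, $R$ converges pointwise and boundedly. Applying this to a maximizing sequence proves existence.\qed

\section{Proofs of the structural results}

With $q=q(pW)$, put
\[
\varphi(p,W)=pq-c(q),\qquad \psi(p,W)=p(1-W)q-(2p-1)^+ .
\]
The function $\varphi(p,\cdot)$ is nonnegative and nondecreasing on $[0,1]$, and
\begin{equation}\label{e:max}
\sigma=\max\{\varphi-(2p-1)^+,\,-c(q)\},\qquad \pi=\max\{\psi,\,-pWq\}.
\end{equation}
Suppose $c$ is regular. If $0<x<x'$ and $q(x)<q(x')$, then $c'$ lies in $[x,x']$ between these efforts and $\log c'$ has slope at least $1$. Hence $q(x')-q(x)\le\log(x'/x)$. Since $\log(p'/p)\le1/p-1/p'$ for $p<p'<1$,
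\begin{equation}\label{e:reg}
0\le q(p'W)-q(pW)\le\frac1p-\frac1{p'}\qquad(p<p').
\end{equation}

\subsection{Proof of Lemma \ref{l:pool}}

For $0\le Z\le Z'\le1$, define
\[
\Gamma(p;Z,Z')=\frac{\varphi(p,Z')-(2p-1)+c(q(pZ))}{p}.
\]
By \eqref{e:max}, $\Gamma\ge0$ implies $\sigma(p,Z')\ge\sigma(p,Z)$, and $\Gamma<0$ implies $\sigma(p,Z')\le\sigma(p,Z)$. Clearly $\Gamma$ is nondecreasing in $Z$. Substituting $c(q(x))=xq(x)-V(x)$ gives
\[
\Gamma=(1-Z')\,q(pZ')+Z\,q(pZ)+\int_Z^{Z'}q(pz)\,dz+\frac1p-2 .
\]
The weights on the effort terms sum to one, so $\Gamma$ is nonincreasing in $p$ by \eqref{e:reg}.

Let $B$ be the set of $\beta\in[\inf W,\sup W]$ such that $\sigma(p,\beta)\ge\sigma(p,W(p))$ whenever $W(p)<\beta$. It contains $\inf W$ and is closed, because $\sigma$ is continuous. Let $\beta=\max B$.

Suppose the lemma fails for this $\beta$ at $p'$. Then $Z':=W(p')>\beta$ and $\sigma(p',Z')>\sigma(p',\beta)$, so $\Gamma(p';\beta,Z')\ge0$. Take any $p$ with $W(p)<Z'$ and put $Z=\max\{W(p),\beta\}$. Since $p<p'$, we have $\Gamma(p;Z,Z')\ge0$. Therefore $\sigma(p,Z')\ge\sigma(p,Z)\ge\sigma(p,W(p))$. Thus $Z'\in B$, a contradiction.\qed

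\subsection{Proof of Theorem \ref{t:structure}}

Assume $|b|\le1$ and label the states so that $b(1/2)\ge0$. Let $I_0=\{b<0\}$, $I_1=\{b\ge0\}$ and $m=\sup I_0\le1/2$. Lemma~\ref{l:pool} gives a pooled bonus $\beta_j$ for $I_j$. If $I_0$ is empty, set $m=\beta_0=0$. Both $-\beta_0$ and $\beta_1$ are available.

\emph{Case 1: $m\beta_1\ge(1-m)\beta_0$, or $m=1/2$.}
Post the bounties $\beta_0$ and $\beta_1$. Rents weakly fall, by \eqref{e:free}. A type who stays on her side has weakly higher surplus, by Lemma~\ref{l:pool}. In this case a type who switches moves to a state $j$ of probability $p\le1/2$, and $x:=(1-p)\beta_{1-j}\le p\beta_j\le p$. Hence
\[
\sigma(p,\beta_j)=\varphi(p,\beta_j)\ge pq(x)-c(q(x))\ge\sigma(1-p,\beta_{1-j}),
\]
so her surplus also weakly rises.

\emph{Case 2: $m\beta_1<(1-m)\beta_0$ and $m<1/2$.}
Here $m>0$. Put $u=V((1-m)\beta_0)$, so that $V(m\beta_1)\le u\le U(m)$. Truncate $b$ above at $\beta_1$ to get $(\tilde U,\tilde b)$, and let $d=U(m)-u$. Give every type in $I_0$ the bounty $\beta_0$. Give $\mu\in I_1$ the bonus $\tilde b(\mu)$ and rent $\tilde U(\mu)-d$ if this rent exceeds $V(\mu\beta_1)$. Otherwise give her the bounty $\beta_1$.

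Since $\tilde b\le\beta_1$, the difference $\tilde U(\mu)-V(\mu\beta_1)$ is nonincreasing. So the new bonus schedule is nondecreasing. The new rent on $I_1$ is $\max\{\tilde U(\mu)-d,V(\mu\beta_1)\}$, which equals $u$ at $m$. Rent is therefore continuous and satisfies the integral formula in \eqref{e:env}. On $I_1$ it is at least $V(\mu\beta_1)$, so retainers are nonnegative.

Rents have weakly fallen. Each type has her original bonus or her pooled bonus, so surplus has weakly risen. Finally, by \eqref{IC}, a state-$1$ option with a weakly larger bonus cannot have a larger retainer.\qed

\subsection{Proof of Proposition \ref{p:convex}}

Measure money in thousandths, so a wrong action costs $1000$. Let marginal cost be $5$ on $(0,\frac12)$, $7.6$ on $(\frac12,\frac34)$, and $9$ on $(\frac34,1)$. Give weight $1$ to each of the heavy types $0.1,0.9$ and weight $\eps$ to each of the light types $0.2,0.4,0.6,0.8$. Posting $W_0=W_1=10$ earns $91$ from each heavy type, which is the most possible. It earns $97$ from each of $0.4,0.6$ and $-6$ from each of $0.2,0.8$, a light total of $182$.

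Consider optimal contracts as $\eps\to0$. Each heavy type's profit tends to $91$, so her $x=p|b|$ tends to $9$ and her rent to $V(9)=2.35$. By \eqref{IC}, all bonuses are at most $10+o(1)$. So the heavy types search their more likely states, with bonuses tending to $10$.

At such bonuses a light type exerts no effort on her less likely state. Types $0.2$ and $0.8$ produce no gain, and types $0.4$ and $0.6$ produce at most $100$ each. To reach a light total of $182$, both $0.4$ and $0.6$ must search their more likely states.

Suppose an optimal contract has one of the two forms. By symmetry we may assume that $0.1$, $0.2$ and $0.4$ all take a state-$0$ bounty of $10+o(1)$. Add a state-$0$ option with retainer $0.39$ and bonus $9.4$. It gives these types $2.335$, $1.65$ and $0.71$, against limiting rents of $2.35$, $1.6$ and $0.5$. It gives the other types $0.39$, against rents of at least $0.5-o(1)$. So exactly $0.2$ and $0.4$ take it, each with effort $1/2$. Their gains are unchanged, and their pay falls from $6+3+o(1)$ to $4.15+3.21$. This contradicts optimality.\qed

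\section{Proof of Theorem \ref{t:threshold}}

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate.

\subsection{A single bounty under Poisson cost or $rk\ge1/2$}

Take a contract with $|b|\le1$, and let $I_0=\{b<0\}$ and $I_1=\{b\ge0\}$.

\paragraph{Step 1: the principal's ranking of targets.}
We claim that for any $\beta_0,\beta_1\in[0,1]$, the sign of
\[
D(\mu)=\psi(\mu,\beta_1)-\psi(1-\mu,\beta_0)
\]
is nonincreasing in $\mu$. For Poisson cost, $x(1-q(x))$ is nondecreasing. Hence $\ell(p)-\psi(p,W)=p(1-q)+pWq$ is nondecreasing in $p$, and $D$ is nonincreasing.

For isoelastic cost with $rk\ge1/2$, it suffices to show that for each $W\in[0,1]$,
\begin{equation}\label{e:ratio}
\psi(p,W)/\ell(p)^{1+\gamma}\quad\text{is nonincreasing in }p.
\end{equation}
For $p\le1/2$ the ratio is $(1-W)\min\{W/k,1/p\}^\gamma$. For $p>1/2$ we have $\psi_p\le(1+\gamma)(1-W)q-2$, and the derivative of the ratio has the sign of
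\[
(1-p)\psi_p+(1+\gamma)\psi\le(1+\gamma)(1-W)q-1-\gamma(2p-1).
\]
Now $W\ge kq^{r-1}/p$ and $(1+\gamma)k=\gamma rk\ge\gamma/2$. Young's inequality gives $(1+\gamma)q\le1+\gamma q^r$. Therefore
\[
(1+\gamma)(1-W)q\le1+\gamma q^r\Bigl(1-\frac1{2p}\Bigr)\le1+\gamma(2p-1),
\]
which proves \eqref{e:ratio}.

\paragraph{Step 2: pooling.}
We claim that there are $\beta_j\in[0,1]$ with
\begin{equation}\label{e:agg}
\int_{I_j}R\,dF\le\int_{I_j}\pi(p,\beta_j)\,dF,\qquad j=0,1,
\end{equation}
where $p$ is the probability of state $j$. For regular cost this follows from Lemma~\ref{l:pool} and \eqref{e:free}. The following argument covers every isoelastic cost with $rk\ge1/2$.

Index $I_j$ by $p$, and let $W(p)$ be the bonus and $\bar W=\sup W$. If the left side of \eqref{e:agg} is nonpositive, take $\beta_j=0$. Otherwise $\alpha=\sup\{W(p):\pi(p,W(p))>0\}$ is positive. For $\beta\in[\alpha,\bar W]$ define the Lipschitz function
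\[
T(\beta)=\int_{I_j}\bigl[\sigma(p,\max\{W(p),\beta\})-V(p\bar W)\bigr]dF .
\]
If $W(p)<\alpha$, there are $p_n>p$ with $W(p_n)\to\alpha$ and $\psi(p_n,W(p_n))>0$. So $\psi(p,\alpha)\ge0$ by \eqref{e:ratio}. Then $\varphi(p,\alpha)\ge(2p-1)^+$, and \eqref{e:max} gives $\sigma(p,\alpha)\ge\sigma(p,W(p))$. With \eqref{e:free}, this yields $T(\alpha)\ge\int_{I_j}R\,dF>0$.

Let $Z=\{p:W(p)<\beta,\ p\beta<k\}$. On $Z$ we have $\beta\,\partial_\beta q=\gamma q$, and convexity of $g$ gives $\beta\sigma_W(p,\beta)\ge\gamma\pi(p,\beta)$. Surplus is constant in the bonus once effort is full. So for almost every $\beta$,
\[
T'(\beta)\ge\frac\gamma\beta\int_Z\pi(p,\beta)\,dF .
\]
Suppose $\beta>\alpha$ and $T(\beta)>0$. If some $p'$ with $p'\beta\ge k$ has $\pi(p',\beta)>0$, the integrand is positive by \eqref{e:ratio}. If not, every type outside $Z$ contributes at most zero to $T(\beta)$; for $W(p)\ge\beta$ this follows from the definition of $\alpha$. Then $\int_Z\pi\,dF\ge T(\beta)>0$. Thus $T$ is nondecreasing while it is positive, and $T(\bar W)\ge T(\alpha)$. Take $\beta_j=\bar W$.

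\paragraph{Step 3: one target.}
By Step 1, either $D\ge0$ on $I_0$ or $D\le0$ on $I_1$. One of the two terms in $D$ has target probability at most $1/2$, so the larger term is nonnegative. By \eqref{e:max}, $D(\mu)\ge0$ therefore implies $\pi(\mu,\beta_1)\ge\pi(1-\mu,\beta_0)$. So in the first case, \eqref{e:agg} shows that the bounty $\beta_1$ alone does at least as well as the original contract. In the second case the bounty $\beta_0$ alone does.

\subsection{No finite menu when $rk<1/2$}

We use unnormalized measures. Fix $a\in(rk,1/2)$ and $\eta\in(0,1/2-rk)$, and put
\[
W_0=\frac k{1-a},\qquad W_1=2k,\qquad G_0=\delta_{1/2}+\eta(\delta_a+\delta_{1-a}).
\]
Let $R^*$ denote profit under the posted contract $(W_0,W_1)$. Its cutoff is $m_0=1/(3-2a)\in(a,1/2)$. All measures below are symmetric, so we consider only contracts with $W:=b(1/2)\ge0$.

\paragraph{Step 1: three types fix the bounties.}
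Let $q=q(W/2)$. We have $(W_1-W)^+\le2k(1-q^r)\le1-q$. A type $\mu\in[1/2,1-a]$ has surplus at most $1-\mu-c(1)$, which the posted contract attains, and rent at least $V(\mu W)$. Hence
\begin{equation}\label{e:upper}
R(\mu)\le R^*(\mu)+1-q\qquad\text{for }\mu\in[1/2,1-a].
\end{equation}
Also $R^*(\mu)=\mu-k$ for $\mu\in\{a,1/2\}$. Add \eqref{e:sb} at these two types and \eqref{e:upper} at $1-a$, with the weights of $G_0$. Since $\eta<1/2-rk$, the posted contract is optimal for $G_0$, and every $G_0$-optimal contract gives both $a$ and $1/2$ an option with $x=k$ and $s=0$. Thus $b(1/2)=W_1$. Monotonicity excludes $b(a)=k/a$, so $b(a)=-W_0$.

\paragraph{Step 2: a type near the cutoff needs a third option.}
For $\nu\in(a,m_0)$, put $u=V((1-\nu)W_0)$, so that $V(\nu W_1)<u<V(k)$. There is a unique $w^*\in(0,W_1)$ with
\[
V(w^*/2)-V(\nu w^*)=V(k)-u,
\]
and $w^*\to W_1$ as $\nu\uparrow m_0$. At $m_0$ the two bounties induce the same effort, which lies in $(0,1)$. So $\sigma(m_0,W_1)>\max\{0,\sigma(1-m_0,W_0)\}$. Fix $\nu$ so close to $m_0$ that
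\begin{equation}\label{e:nu}
\sigma(\nu,w^*)>\max\{0,\sigma(1-\nu,W_0)\}.
\end{equation}
Modify the posted contract by giving the types in $[\nu,1/2)$ the option $(u-V(\nu w^*),w^*)$. Rent stays continuous, so this is a $G_0$-optimal contract. Call it $C^*$.

In any $G_0$-optimal contract, $U(\nu)\ge u$ and $b(\nu)\ge-W_0$. Type $1/2$ must not prefer the option of $\nu$, so $b(\nu)\le w^*$. If $b(\nu)<0$, then by \eqref{e:max} her surplus is at most the right side of \eqref{e:nu}. On $[0,w^*]$, $\sigma(\nu,\cdot)$ is strictly increasing. Finally, $R(1-\nu)\le R^*(1-\nu)$ by \eqref{e:upper}. Consequently, a $G_0$-optimal contract that does as well as $C^*$ on $G_1=\delta_\nu+\delta_{1-\nu}$ has $b(\nu)=w^*$.

\paragraph{Step 3: jumps are not optimal.}
Let $G_2$ have density $|\mu-1/2|^{-1/2}$, and put $F_\eps=G_0+\eps G_1+\eps^2G_2$. Suppose finite menus are optimal along a sequence $\eps\to0$. We may truncate them to $|b|\le1$. By the compactness shown in Appendix~\ref{a:direct}, a subsequence converges. Comparing each with $C^*$ shows that the limit is $G_0$-optimal and does as well as $C^*$ on $G_1$. So for some small $\eps$, an optimal finite menu has
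\[
0<w:=b(\nu)<\min\{2k,b(1/2)\}.
\]
Let $\tau=\sup\{\mu:b(\mu)=w\}\in[\nu,1/2]$, and note that $q(\tau w)<1$. In each case below we change $b$ to available values, keep it monotone, and lower no rent. By \eqref{e:free}, the result is a contract.

If $\tau=\nu$, raise $b(\nu)$ slightly. Rents are unchanged and the surplus of this atom rises.

If $\tau=1/2$, raise $b$ on $(1/2-h,1/2)$ to a fixed value in $(w,\min\{2k,b(1/2)\})$. Rents rise by $O(h)$. Expected surplus rises by at least a positive multiple of $\sqrt h$.

If $\nu<\tau<1/2$, then $b$ jumps at $\tau$ from $w$ to some $w'>w$. Write $P(W)=\tau Wq(\tau W)=\tau v_\mu(\tau,W)$, and choose $w''$ with $2P(w'')=P(w)+P(w')$. Set $b=w''$ on $(\tau-h,\tau+h)$, keeping rents to the left. Rents change by $O(h)$ inside this window and by $o(h)$ to its right. None falls by more than $o(h)$, so adding a constant $o(h)$ to all rents ensures that none falls. Expected rent rises by $o(h)$. Expected surplus changes by
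\[
h\,\eps^2|\tau-1/2|^{-1/2}\bigl[2\sigma(\tau,w'')-\sigma(\tau,w)-\sigma(\tau,w')\bigr]+o(h).
\]
Effort equals $\min\{(P/k)^{1/r},1\}$, which is concave in $P$. Surplus $\tau q-c(q)$ is strictly concave in $q$, and increasing because $\tau>k$. Since $q(\tau w)<q(\tau w')$, the bracket is positive.

Each case contradicts optimality. So for all small $\eps$, no finite menu is optimal for $F_\eps$, and (d) fails.\qed

\section{Proof of Theorem \ref{t:cheap}}

Put $A_1(t)=\int_t^1\mu\,dF$ and $A_0(t)=\int_0^t(1-\mu)\,dF$. Then
\[
\Phi=\frac{A_1}t+\frac{A_0}{1-t},\qquad \Phi'=\frac{A_0}{(1-t)^2}-\frac{A_1}{t^2},\qquad\Phi''>0 .
\]
Take any sequence of optimal contracts with $k\to0$ and cutoffs $t=t_k$. In this proof, cost means expected decision loss plus expected pay.

\paragraph{Step 1: the cutoff tends to $m$.}
Optimal cost is at most $k\Phi(m)$. The loss at $\mu$ is at least $\ell(\mu)(1-q)$, so effort tends to $1$ in probability. Pass to a subsequence with $t\to t^*$. If $t^*<1$ and $\eta>0$ is small, some type in $(t^*+\eta/2,t^*+\eta)$ exerts effort $1-o(1)$. By monotonicity,
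\begin{equation}\label{e:blow}
b(\mu)\ge\frac{k(1-o(1))}{t^*+\eta}\qquad\text{for }\mu\ge t^*+\eta .
\end{equation}
So the types above $t^*+2\eta$ eventually exert full effort and are paid at least $k(1-o(1))A_1(t^*+2\eta)/(t^*+\eta)$ in total. The symmetric bound holds below $t^*$. Letting $\eta\to0$ shows that $t^*$ is interior and $\Phi(t^*)\le\Phi(m)$. Hence $t\to m$.

\paragraph{Step 2: two options.}
Let $\tau=\inf\{\mu>t:\mu b(\mu)\ge k\}$ and $W_1=k/\tau$. By \eqref{e:blow}, $\tau\to m$. Monotonicity gives $b\le W_1$ on $(t,\tau)$ and $b\ge W_1$ on $(\tau,1)$. Replace $b$ by $W_1$ on $(t,1)$ and keep $U(t)$. This is a contract, because $W_1$ is available.

Types above $\tau$ keep full effort. On $(t,\tau)$, effort rises from $q$ to $\bar q=(\mu/\tau)^\gamma$. By convexity of $g$, surplus there rises by at least $(g(\mu,\bar q)-k)(\bar q-q)$. The slope of the rent, $kq^r/\mu$, rises by at most $rk(\bar q-q)/t$. So profit rises by at least
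\[
\int_t^\tau\Bigl[(g(\mu,\bar q)-k)f(\mu)-\frac{rk}t\Bigr](\bar q-q)\,d\mu+\int_\tau^1(1-F)(b-W_1)\,d\mu .
\]
The bracket tends uniformly to $\ell(m)f(m)>0$. For small $k$, optimality thus forces $b=W_1$ almost everywhere above $t$. The same argument applies below $t$. Hence
\[
W_1=\frac{k(1-\delta_1)}t,\qquad W_0=\frac{k(1-\delta_0)}{1-t},\qquad 0\le\delta_j\to0 .
\]
The smaller retainer is zero, and type $t$ is indifferent between the two options.

\paragraph{Step 3: the retainer.}
With $z=(1-\delta_1)\mu/t$, the cost of the upper group, apart from its retainer, is
\[
\frac{k(1-\delta_1)A_1(t)}t+E(t,\delta_1),\qquad
E(t,\delta_1)=\int_t^{t/(1-\delta_1)}(\mu-kz)(1-z^\gamma)\,dF .
\]
The integrand vanishes at the upper limit, so $\partial E/\partial\delta_1=\gamma f(m)m^2\delta_1(1+o(1))$. The lower group is analogous, with $1-m$ in place of $m$.

On the region $\delta_1\ge\delta_0$, the upper group also receives
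\[
s=V(k(1-\delta_0))-V(k(1-\delta_1))=k(\delta_1-\delta_0)(1+o(1)).
\]
On this region, with $t$ fixed, the derivative of total cost in $\delta_j$ is a positive multiple of $\delta_j-kd_j(1+o(1))$. Here, with $M=1-F(m)$,
\[
d_1=\frac{A_1(m)/m-M}{\gamma f(m)m^2}>0,\qquad d_0=\frac{A_0(m)/(1-m)+M}{\gamma f(m)(1-m)^2}>0 .
\]
Using $\Phi'(m)=0$ and $A_1(m)=M\,\E[\mu\mid\mu>m]$, we obtain
\[
d_1-d_0=\frac{M\kappa}{\gamma f(m)\,m^3(1-m)^2}.
\]
There are three cases at an optimum.
\begin{itemize}
\item If $\delta_1>\delta_0$, then $\delta_0>0$, since the derivative in $\delta_0$ is negative at zero. Both derivatives vanish, so $\delta_j=kd_j(1+o(1))$. For small $k$ this requires $\kappa\ge0$.
\item If $\delta_1=\delta_0=\delta$, neither raising $\delta_1$ nor lowering $\delta_0$ helps. So $kd_1(1+o(1))\le\delta\le kd_0(1+o(1))$. For small $k$ this requires $\kappa\le0$.
\item If $\delta_0>\delta_1$, the reflected version of the first case requires $m(2m-1)\E[m-\mu\mid\mu<m]\ge(1-m)^2$. This fails because $m\le1/2$.
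\end{itemize}
These cases give the stated limits and part (ii). They also give part (i), because a report-independent contract pays all types the same retainer.

\paragraph{Step 4: symmetric densities.}
Now $m=1/2$ and $\kappa=-1/4$, so $\delta_0=\delta_1=\delta=O(k)$. Holding $\delta$ fixed, the posted contract with cutoff $t$ costs
\[
k(1-\delta)\Phi(t)+E(t,\delta)+E(1-t,\delta),
\]
which is symmetric about $t=1/2$. A change of variables gives
\[
E(t,\delta)=\int_{1-\delta}^1\Bigl(\frac{tz}{1-\delta}-kz\Bigr)(1-z^\gamma)\,f\Bigl(\frac{tz}{1-\delta}\Bigr)\frac{t\,dz}{1-\delta}.
\]
Since $f$ is $C^2$, $E_{tt}=O(\delta^2)=O(k^2)$ uniformly on $[1/4,3/4]$. For small $k$, cost is therefore strictly convex in $t$ on this interval. So $t=1/2$ and $W_0=W_1$.\qed

\section{Proof of Theorem \ref{t:half}}

\subsection{The guarantee}

Take an optimal contract with positive profit, and define $I_j$ and $\beta_j$ as in the proof of Theorem~\ref{t:structure}. Let $\Pi_j=\int_{I_j}R\,dF$. Offered alone, the bounty $\beta_j$ earns at least $\Pi_j$ from $I_j$. The bounty $\beta_1$ earns a nonnegative amount from $I_0\subset(0,1/2)$, so its profit is at least $\Pi_1$.

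If $\Pi_0>0$, some type in $I_0$, with target probability $p_0$, has $(1-\beta_0)q(p_0\beta_0)+1/p_0-2>0$. By \eqref{e:reg}, this inequality holds at every $p<p_0$, so $\pi(p,\beta_0)\ge0$ there. The bounty $\beta_0$ thus earns a nonnegative amount from $I_1$, and its profit is at least $\Pi_0$. Finally, $\max\{\Pi_0,\Pi_1\}\ge(\Pi_0+\Pi_1)/2$.

\subsection{Tightness}

Let $c(q)=kq^2/2$ with $k=\eps^3$, and take the following types and unnormalized weights:
\[
\begin{array}{c|cccc}
\text{type}&\mu_1=k(1+\eps/4)&\mu_2=\eps&\mu_3=2\eps&\mu_4=1-k^2\\\hline
\text{weight}&4/(k\eps)&2/\eps&1/\eps&4\eps/k
\end{array}
\]

\paragraph{A menu earns $2-O(\eps)$.}
Offer the state-$0$ bounty $k/(1-\mu_1)$. Also offer the state-$1$ bonus $k/(2\eps)$ with the retainer $s\in(0,k/2)$ that makes $\mu_2$ indifferent. Type $\mu_1$ takes the bounty and the others take the second option. The four weighted profits are $1$, $1-O(\eps)$, $2-O(\eps)$ and $-2-O(\eps)$.

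\paragraph{A posted contract earns at most $1+O(\eps)$.}
Given $(W_0,W_1)$, put
\[
z=\frac{2\eps W_1}k,\qquad y=\frac1\eps\Bigl(\frac{(1-\mu_1)W_0}k-1\Bigr)^+ .
\]
The following bounds on weighted profits are uniform in the bounties.
\begin{itemize}
\item Type $\mu_4$ is paid $xq(x)\ge x-k/4$, with $x\ge\mu_4W_1$. She yields at most $-2\mu_4z+O(\eps)$.
\item Searching state $1$, types $\mu_1,\mu_2,\mu_3$ yield at most $O(\eps)z$, $\min\{z,2\}$ and $2\min\{z,1\}$.
\item Searching state $0$, type $\mu_1$ yields at most $1-4y$, because $(1-\mu_1)q-kq^2$ increases on $[0,1]$. If $W_0<(1-\eps)k$, her gain is zero and she yields at most $0$.
\item Searching state $0$, a type $\mu\in\{\mu_2,\mu_3\}$ has unweighted gain at most $\mu^2+(W_0/k-1)^+$. Their weights sum to $3/\eps$, so such search yields at most $4y+O(\eps)$ in total.
\end{itemize}
If $\mu_2$ searches state $0$, so does $\mu_1$. Profit is then at most
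\[
(1-4y)+4y+2\min\{z,1\}-2\mu_4z+O(\eps)\le1+O(\eps).
\]
If $\mu_2$ searches state $1$, the three highest types yield at most $H(z)+O(\eps)$, where
\[
H(z)=\min\{z,2\}+2\min\{z,1\}-2\mu_4z .
\]
We have $H(z)+O(\eps)z\le1+O(\eps)$ for all $z\ge0$. This gives the bound unless $\mu_1$ searches state $0$ with $W_0\ge(1-\eps)k$. In that case the choice of $\mu_2$ implies $z\ge2(1-\eps)^2$. Then $H(z)\le4-2\mu_4z\le O(\eps)$, and $\mu_1$ adds at most $1$.

The ratio of the best report-independent profit to the optimal profit is thus at most $1/2+O(\eps)$.\qed

\end{document}
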